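\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=red]{hyperref}
\setlist{nosep,topsep=1ex}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}

\title{A Simpler Additive Approximation Algorithm for APSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jin, Kirkpatrick, Stawarz and Vassilevska Williams [SODA 2026] proved that all distances in an undirected unweighted graph can be approximated with additive error $2$ in randomized $O(n^{2.22548})$ time. We give a simpler proof of their theorem. With the matrix multiplication bounds that they used, our algorithm takes $O(n^{2.2207})$ time, and it is deterministic.

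The algorithm runs many breadth-first searches side by side on a cover of the graph by balls, and batches their steps into Boolean matrix products. The batching follows one rule: a ball with $b$ vertices is processed once every $b$ rounds. The proof needs no $(\min,+)$-products, no hashing modulo primes and no enumeration of degree scales. It also gives a short deterministic replacement for the multiple-source shortest paths algorithm of Saha, Xu and Ye [2026] in unweighted undirected graphs.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In \emph{All-Pairs Shortest Paths (APSP)} we are given an $n$-vertex graph $G=(V,E)$ and must output the distance $d(u,v)$ for all $u,v\in V$. Our input graphs are undirected and unweighted. For such graphs, Seidel \cite{Sei95} solves APSP in $\widetilde O(n^\omega)$ time, where $\omega$ is the matrix multiplication exponent. To go faster, one can settle for \emph{$+C$-APSP}, in which any estimates with $d(u,v)\le\tilde d(u,v)\le d(u,v)+C$ are acceptable. Estimates with error $1$ suffice to multiply Boolean matrices \cite{ACIM99,DHZ00}, so the first case of interest is $C=2$.

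Following Aingworth, Chekuri, Indyk and Motwani \cite{ACIM99}, Dor, Halperin and Zwick \cite{DHZ00} solved $+2$-APSP in $\widetilde O(n^{7/3})$ time. Deng, Kirkpatrick, Rong, Vassilevska Williams and Zhong \cite{DKRVZ22} brought the exponent down to $2.2867$ through bounded-difference $(\min,+)$-products, and D\"urr \cite{Dur23} reached $2.259$. The main theorem of Jin, Kirkpatrick, Stawarz and Vassilevska Williams \cite[Theorem~1.1]{JKSV26} is a randomized algorithm with running time $O(n^{2.22548})$.

\subsection{New Results}

We give a short proof of that theorem, in a stronger form. The rectangular exponent $\omega(\sigma,1,1)$ is defined in Section~\ref{sec:prelim}.

\begin{theorem}
\label{thm:main}
There is a deterministic $O(n^{2.2207})$-time algorithm for $+2$-APSP in $n$-vertex undirected unweighted graphs. More generally, for any constants $\sigma\in[0,1]$ and $c>\omega(\sigma,1,1)$, there is one with running time $O\big((n^{3-\sigma}+n^{c})\log n\big)$.
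\end{theorem}

Apart from breadth-first search (BFS) and Dijkstra's algorithm, the only result we use without proof is one matrix multiplication bound from \cite{ADVXXZ25}, the paper on which the exponent of \cite{JKSV26} also rests. The simplification therefore does not depend on this year's progress in matrix multiplication.

That progress can, however, be substituted into Theorem~\ref{thm:main}. Extending the bound $\omega\le 9/4$ of \cite{OAI26}, a preprint of Uzna\'nski \cite{Uzn26} shows that
\begin{equation}
\label{eq:uzn}
\omega(\sigma,1,1)\le 1+\sigma+\frac1{4\sigma}\qquad\text{for }\sigma\ge\tfrac12 .
\end{equation}
With $\sigma=(2+\sqrt2)/4$ our running time becomes $O(n^{2.1465})$, whereas the exponent of \cite{JKSV26} is $2.2$ even if $\omega=2$. For a bound in terms of $\omega$ alone, cutting into square blocks gives $\omega(\sigma,1,1)\le 2+\sigma(\omega-2)$, so $\sigma=1/(\omega-1)$ gives time $O(n^{2+\frac{\omega-2}{\omega-1}+\eps})$ for every $\eps>0$. This beats $n^\omega$ whenever $\omega>2$, as asked for in \cite[Section~5]{JKSV26}.

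\subsection{Further Related Works}

The closest work is by Saha, Xu and Ye \cite{SXY26}, who compute exact distances from $n^\sigma$ sources in randomized $n^{\omega(\sigma,1,1)+o(1)}$ time. Inserting their theorem into the framework of \cite{DHZ00} already yields the exponents above with a randomized algorithm. The idea of pausing breadth-first searches until their steps can share a matrix product is also theirs. Their main tool is a new randomized partition of $V$ into parts of diameter $2^{O(\sqrt{\log n})}$ whose neighborhoods have total size $2^{O(\sqrt{\log n})}n$.

Our contribution is to show that no such partition is needed. The classical ball growing of Awerbuch \cite{Awe85,AP90}, together with a fixed periodic schedule, gives their running time deterministically (Lemma~\ref{lem:mssp}). Table~\ref{tab:compare} compares the three routes to the theorem.

\begin{table}[ht]
\centering\small
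\begin{tabular}{|l|c|p{0.52\textwidth}|}
\hline
Proof & Deterministic & Ingredients besides matrix multiplication and the basic $+2$ argument of \cite{DHZ00}\\ \hline
\cite{JKSV26} & no & degree scales; clusters with a low-degree remainder; a $(\min,+)$-product computed modulo random primes and corrected for false positives; two extension passes; numerical optimization of three parameters\\ \hline
via \cite{SXY26} & no & the low diameter small neighborhood decomposition; batched BFS\\ \hline
This work & yes & ball growing; batched BFS on a fixed schedule\\ \hline
\end{tabular}
\caption{Three ways to solve $+2$-APSP in $O(n^{2.22548})$ time.}
\label{tab:compare}
\end{table}

\subsection{Technical Overview}

An argument of \cite{ACIM99,DHZ00} reduces $+2$-APSP, in $\widetilde O(n^{2.2})$ time, to finding the exact distances from $n^{0.8}$ sources. If $G$ has logarithmic diameter, these distances are easy to find. One multiplication by the adjacency matrix advances the BFS of every source by a layer, and there are few layers.

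In a general graph, we cover the edges by clusters of logarithmic diameter and total size at most $2n$. A BFS step splits into vector--matrix products inside the clusters, and each search needs each cluster only $O(\log n)$ times. The difficulty is that different searches need a cluster at different moments, while fast matrix multiplication only helps with many vectors at once.

We therefore make the searches wait: a cluster with $b$ vertices serves its queue once every $b$ rounds. Since the cluster sizes add up to at most $2n$, every search is over after $O(n\log n)$ rounds. The cluster thus serves its queue only $O(\frac nb\log n)$ times, which is rare enough to pay for a full-size matrix product even when the queue is almost empty.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and proves two classical lemmas. Section~\ref{sec:plus2} proves Theorem~\ref{thm:main}. Section~\ref{sec:plus2k} records a consequence for larger errors, and Section~\ref{sec:open} lists open problems.

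\section{Preliminaries}
\label{sec:prelim}

We write $d_{G'}(u,v)$ for the distance in a graph $G'$, which is $\infty$ if there is no path, and $d(u,v)$ for the distance in the input graph $G=(V,E)$. For $H\subseteq V$, the induced subgraph is $G[H]$, and $\diam(H)=\max_{u,v\in H}d(u,v)$. We assume $n\ge2$ and take logarithms to base $2$.

The exponent $\omega(x,y,z)$ is the infimum of all $c$ such that an $\lceil N^x\rceil\times\lceil N^y\rceil$ matrix can be multiplied by an $\lceil N^y\rceil\times\lceil N^z\rceil$ matrix with $O(N^c)$ operations. It is symmetric in its arguments. If $c>\omega(\sigma,1,1)$, then $c>2$, and the Boolean product of an $\lceil N^\sigma\rceil\times N$ matrix and an $N\times N$ matrix takes deterministic time $O(N^c)$ for all $N\ge1$.

\begin{lemma}[{\cite[Table 1]{ADVXXZ25}}]
\label{lem:mm}
$\omega(0.8,1,1)\le 2.220639$.
\end{lemma}

\subsection{A Covering Lemma}

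The first lemma is the ball-growing argument of \cite{Awe85}. The clusters it produces may overlap.

\begin{lemma}
\label{lem:cover}
In $O(n^2)$ time we can find nonempty clusters $H_1,\dots,H_h\subseteq V$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\diam(H_i)\le 2\log n+2$ for every $i$;
\item $\sum_i|H_i|\le 2n$;
\item every edge has both endpoints in a common cluster.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $U=V$ and repeat the following until $U$ is empty. Pick $x\in U$, and let $B_r$ be the ball of radius $r$ around $x$ in $G[U]$. Find the least $r\ge0$ with $|B_{r+1}|\le2|B_r|$. Output $B_{r+1}$ as a cluster, and delete only $B_r$ from $U$.

The minimality of $r$ gives $2^r\le|B_r|\le n$, which implies (a). The deleted sets are disjoint, and each has at least half the size of its cluster, which implies (b). For (c), consider the first iteration that deletes an endpoint of a given edge. That endpoint is in $B_r$ and the other is still in $U$, so both are in $B_{r+1}$. Finally, the BFS that finds $B_{r+1}$ reads only the adjacency lists of vertices in $B_r$, so each list is read once overall.
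\end{proof}

\subsection{A Sparsification Lemma}

The second lemma is the source of the error $2$. The argument is from \cite{ACIM99,DHZ00}, with a greedy choice of centers as in, e.g., \cite{Knu17}.

\begin{lemma}
\label{lem:sparse}
Given $\Delta\ge1$, in $O(n^2)$ time we can find a set $S\subseteq V$ with $|S|\le n/\Delta$ and a subgraph $G'=(V,E')$ with $|E'|\le 2n\Delta$ such that the following holds. For all $u,v\in V$, either $d_{G'}(u,v)=d(u,v)$, or some $s\in S$ satisfies
\[ d(u,s)+d_{G'}(s,v)\le d(u,v)+2 .\]
\end{lemma}

\begin{proof}
Initially all vertices are unmarked. Scan the vertices once. If the current vertex $s$ has at least $\Delta$ unmarked neighbors, add $s$ to $S$, mark all those neighbors, and add the edges from $s$ to them to $E'$. After the scan, add to $E'$ every edge with an unmarked endpoint.

No vertex is marked twice, so $|S|\le n/\Delta$ and the scan adds at most $n$ edges. From its turn onward, each vertex has fewer than $\Delta$ unmarked neighbors, so the last step adds at most $n\Delta$ edges.

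If $d(u,v)=\infty$, the first alternative holds. Otherwise let $P$ be a shortest path from $u$ to $v$. If $P$ has no marked vertex, it lies in $G'$. If it has one, let $w$ be the last, and let $s\in S$ be the neighbor that marked $w$. Then $E'$ contains the edge $sw$ and all edges of $P$ after $w$, so $d_{G'}(s,v)\le 1+d(w,v)$. Adding $d(u,s)\le d(u,w)+1$ completes the proof.
\end{proof}

\section{Simpler \texorpdfstring{$+2$}{+2}-Approximate APSP}
\label{sec:plus2}

\subsection{The Algorithm}

We first derive the theorem from the following main lemma, and then prove the lemma.

\begin{lemma}
\label{lem:mssp}
Fix $\sigma\in[0,1]$ and $c>\omega(\sigma,1,1)$. Given $S\subseteq V$ with $|S|\le n^\sigma$, we can compute $d(s,v)$ for all $(s,v)\in S\times V$ deterministically in $O(n^c\log n)$ time.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm has three steps.
\begin{enumerate}
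\item Apply Lemma~\ref{lem:sparse} with $\Delta=n^{1-\sigma}$ to obtain $S$ and $G'$, where $|S|\le n^\sigma$.
\item Compute the exact distances from $S$ in $G$ by Lemma~\ref{lem:mssp}.
\item For each $u\in V$, form $G_u$ from $G'$ by adding an edge $us$ of weight $d(u,s)$ for every $s\in S$ reachable from $u$. Run Dijkstra's algorithm from $u$, and output $\tilde d(u,v)=d_{G_u}(u,v)$ for all $v$.
\end{enumerate}
The weight of each edge of $G_u$ is the distance in $G$ between its endpoints, so $\tilde d(u,v)\ge d(u,v)$. Either alternative of Lemma~\ref{lem:sparse} gives $\tilde d(u,v)\le d(u,v)+2$.

The three steps take time $O(n^2)$, $O(n^c\log n)$ and $n\cdot O(n\Delta\log n)=O(n^{3-\sigma}\log n)$, respectively. By Lemma~\ref{lem:mm} we may take $\sigma=0.8$ and $c=2.22064$, for a total of $O(n^{2.2207})$.
\end{proof}

\subsection{Exact Distances from Many Sources}

\begin{proof}[Proof of Lemma~\ref{lem:mssp}]
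Take the clusters of Lemma~\ref{lem:cover}, and put $n_i=|H_i|$ and $L=2\lceil\log n\rceil+3$. In $O(n^2)$ time, build the adjacency matrix $A_i$ of each $G[H_i]$, and list for each vertex the clusters that contain it.

\medskip\noindent\textbf{One search.}
The BFS from $s\in S$ computes the layers $F_j=\{v:d(s,v)=j\}$ in order, from $F_0=\{s\}$ until a layer is empty. To find $F_{j+1}$, it goes through the clusters $H_i$ that meet $F_j$, one at a time, and sends each a \emph{query}: the indicator row vector $x\in\{0,1\}^{H_i}$ of $F_j\cap H_i$. The \emph{answer} is the Boolean product $xA_i$. By (c), the answers together indicate exactly the vertices with a neighbor in $F_j$. Those not seen before form $F_{j+1}$.

By (a) and the triangle inequality, a cluster meets at most $L$ layers. Hence
\begin{equation}
\label{eq:few}
\text{each search sends at most $L$ queries to each cluster.}
\end{equation}
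Apart from the computation of the answers, a search therefore takes $O(n+\sum_iLn_i)=O(nL)$ time.

\medskip\noindent\textbf{The schedule.}
Start all $|S|$ searches. A search pauses whenever it sends a query, and the query waits at its cluster. Then run rounds $t=1,2,\dots,2nL$ as follows.
\begin{quote}
In round $t$, every cluster $H_i$ whose size $n_i$ divides $t$ answers all queries waiting at it. Afterwards, every search that received an answer runs until it sends its next query or finishes.
\end{quote}
A query to $H_i$ is answered within $n_i$ rounds, and at the start of each round every unfinished search has a query waiting. By \eqref{eq:few} and (b), every search finishes within $\sum_iLn_i\le2nL$ rounds. So the schedule computes all the required distances.

\medskip\noindent\textbf{The cost.}
To answer its waiting queries, $H_i$ splits them into \emph{full} batches of $\lceil n_i^\sigma\rceil$ queries and at most one \emph{partial} batch, which it pads with zero vectors. It stacks each batch into a matrix and multiplies this by $A_i$, in $O(n_i^c)$ time.

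By \eqref{eq:few}, the number of full batches at $H_i$ over the whole execution is at most
\[ \frac{|S|\,L}{n_i^\sigma}\le\Big(\frac n{n_i}\Big)^{\sigma}L\le\frac{nL}{n_i}. \]
The number of partial batches is at most the number of rounds divisible by $n_i$, hence at most $2nL/n_i$. Since $c\ge2$ and $n_i\le n$, all products together cost at most a constant times
\[ \sum_i\frac{3nL}{n_i}\cdot n_i^c\;\le\;3nL\cdot n^{c-2}\sum_in_i\;\le\;6n^cL. \]
The remaining work is $O(nL)$ per search and $h\le 2n$ divisibility tests per round, which is $O(n^2L)$ in all. The total time is $O(n^c\log n)$.
\end{proof}

\section{Extension to \texorpdfstring{$+2k$}{+2k}-Approximate APSP}
\label{sec:plus2k}

The proof of Theorem~\ref{thm:main} is complete. We note here that repeating its last step, as in \cite{DHZ00}, trades accuracy for time.

\begin{corollary}
\label{cor:2k}
Fix an integer $k\ge1$, $\sigma\in[0,1]$ and $c>\omega(\sigma,1,1)$. Then $+2k$-APSP has a deterministic algorithm with running time $O\big((n^{2+(1-\sigma)/k}+n^c)\log n\big)$.
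\end{corollary}

\begin{proof}
Put $\Delta=n^{(1-\sigma)/k}$ and $S_0=V$. For $1\le i\le k$, let $S_i$ and $G_i$ come from Lemma~\ref{lem:sparse} with parameter $\Delta^i$. Lemma~\ref{lem:mssp} gives exact distances on $S_k\times V$. For $i=k,\dots,1$, suppose we have estimates $\tilde d$ on $S_i\times V$ with error at most $2(k-i)$. From each $u\in S_{i-1}$, run Dijkstra's algorithm on $G_i$ with added edges $us$ of weight $\tilde d(s,u)$ for $s\in S_i$. No result is an underestimate, and by Lemma~\ref{lem:sparse} the error on $S_{i-1}\times V$ is at most $2(k-i)+2$. Each level costs $O(\frac n{\Delta^{i-1}}\cdot n\Delta^i\log n)=O(n^2\Delta\log n)$.
\end{proof}

Using \eqref{eq:uzn} with $\sigma=\frac12(1+1/\sqrt{k+1})$, we get $O(n^{2.1057})$ time for error $4$ and $O(n^{2.0834})$ time for error $6$. The bounds reported in \cite{JKSV26} are $O(n^{2.1462})$ and $O(n^{2.1026})$. Unlike Theorem~\ref{thm:main}, these two improvements need the new matrix multiplication bounds. For large $k$, Corollary~\ref{cor:2k} does not recover the separate trade-off of \cite[Theorem~1.2]{JKSV26}.

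\section{Open Problems}
\label{sec:open}

If $\omega=2$, Theorem~\ref{thm:main} solves $+2$-APSP in $O(n^{2+\eps})$ time for every $\eps>0$. Can this be done unconditionally? Exact distances from $n^\sigma$ arbitrary sources encode the Boolean product of an $n^\sigma\times n$ matrix and an $n\times n$ matrix \cite{SXY26}, so a polynomial improvement to Lemma~\ref{lem:mssp} would require faster Boolean products. Our algorithm, however, is free to choose its sources. It would be interesting to know whether this freedom leads to a faster algorithm that is equally simple.

\end{document}
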